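\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bU}{\mathbf U}
\newcommand{\bff}{\mathbf f}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ev}{ev}

\title{\large\bfseries Linear Independence of Truncated Ap\'ery-Like Sums Modulo Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Regard the residues
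\[
p\sum_{k=1}^{p-1}\frac{1}{k^s\binom{2k}{k}}\pmod p,\qquad 1\le s\le S,
\]
as functions of the large prime $p$. We prove that they span a space of dimension
$\gg(S/\log S)^{2/3}$ over $\Q$, and that the primes at which they all take prescribed
rational values have upper density $O(\log S/S)$. These statements are special cases of a theorem on
solutions modulo $p$ of recurrences of $G$-type, which gives a finite counterpart of the
Fischler--Rivoal theorem on values of $G$-functions. It covers all nonzero powers of the central binomial
coefficients, the Ap\'ery numbers, and half-range sums. The proof uses polynomial interpolation over $\F_p$,
difference modules, and the divisibility of minors.
\end{abstract}

\section{Introduction}

For an infinite set $\cP$ of primes, let
\[
\cA_{\cP}=\prod_{p\in\cP}\F_p\Big/\bigoplus_{p\in\cP}\F_p ,
\qquad
\delta(\cP)=\limsup_{X\to\infty}\frac1X\sum_{p\in\cP,\ p\le X}\log p .
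\]
Thus $\delta(\cP)$ is the upper density of $\cP$ among the primes. The ring $\cA_\cP$ is a $\Q$-algebra, and an equality in it is
a congruence valid for all large $p\in\cP$. We write $\cA$ when $\cP$ consists of all primes.
As usual, $H_n$ is the $n$th harmonic number and $B_n$ is the $n$th Bernoulli number.

The series used by Ap\'ery \cite{vdP} for $\zeta(2)$ and $\zeta(3)$ have truncations that satisfy
remarkable congruences, as Tauraso \cite{Tauraso} discovered. For the next exponent, Z.-W. Sun \cite{Sun} predicted that
\begin{equation}\label{eq:sun}
\sum_{k=1}^{p-1}\frac{1}{k^4\binom{2k}{k}}\equiv\frac{H_{p-1}}{p^3}-\frac{7}{45}pB_{p-5}\pmod{p^2}
\qquad(p>5).
\end{equation}
This was established modulo $p$ in \cite{HP} and in full by Hu \cite{Hu}.
Other arguments were treated, for small exponents, by Mattarei and Tauraso \cite{MT}.
Each such result expresses a truncated sum through a few arithmetic constants. One would like to know,
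conversely, how many independent constants these sums contain.

Even nonvanishing is a delicate matter. By \eqref{eq:sun}, $p$ times its left-hand side is $-B_{p-3}/3$ modulo $p$.
Only recently did Matsusaka \cite{Mat} show, by estimating a determinant, that one of $(B_{p-3})_p$ and $(B_{p-5})_p$ is nonzero in $\cA$.
Bachmann \cite{Bach} then proved that $(B_{p-3})_p$ and the Fermat quotient of $2$ are nonzero;
see \cite{Quarter,Tuma} for quantitative work in this direction.

For infinite series the corresponding question has a long history. Ball and Rivoal \cite{BR} showed that the odd zeta values up to
$\zeta(S)$ span a space of dimension $\gg\log S$, and Fischler \cite{Fis} obtained $\gg\sqrt{S/\log S}$.
Fischler and Rivoal \cite{FR} proved a bound $\gg\log S$ for the series $\sum_k a_kx^k/(k+i)^s$ attached to an arbitrary nonpolynomial
$G$-function $\sum_ka_kz^k$. We prove a theorem of this general kind for truncated sums, with a power of $S$.

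Let $c\in\Z[y]$ have degree $g\ge1$, and let $A$ be an $r\times r$ matrix over $\Z[y]$. Consider the system
\begin{equation}\label{eq:system}
c(y)\,\mathbf u(y+1)=A(y)\,\mathbf u(y),
\end{equation}
whose transition matrices are
\[
T_0(y)=I,\qquad T_m(y)=\frac{A(y+m-1)}{c(y+m-1)}\cdots\frac{A(y)}{c(y)} .
\]
We call \eqref{eq:system} a \emph{$G$-system} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] The matrix $A(y)/c(y)$ has a finite invertible limit as $y\to\infty$, and all roots of $c\det A$ are rational.
\item[(G2)] Let $n_0\ge0$ be an integer larger than these roots. The entries of the matrices $T_m(n_0)^{\pm1}$, $0\le m\le N$,
have absolute values and a common denominator bounded by $\exp(O(N))$.
\end{enumerate}
The choice of $n_0$ is immaterial. A family of functions $b_p\colon\F_p\to\F_p$, $p\in\cP$, is called \emph{nondegenerate} if, for each $m$, only finitely many
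$p\in\cP$ admit polynomials $P,Q\in\F_p[y]$ of degree at most $m$ such that
\[
Q\ne0,\qquad Q(k)\,b_p(k)=P(k)\quad\text{for all }k\in\F_p .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let \eqref{eq:system} be a $G$-system. For each $p\in\cP$, let $\mathbf b_p\colon\F_p\to\F_p^r$ satisfy \eqref{eq:system}
at every point of $\F_p$, and suppose that the first coordinates form a nondegenerate family.
Let $d(S)$ be the dimension of the $\Q$-subspace of $\cA_\cP$ spanned by the coordinates of
\[
\Bigl(\sum_{k=1}^{p-1}\frac{\mathbf b_p(k)}{k^s}\Bigr)_{p\in\cP},\qquad 1\le s\le S .
\]
Then, with a constant $C>0$ depending only on the system,
\begin{equation}\label{eq:main}
1+d(S)\ge C\Bigl(\frac{\delta(\cP)\,S}{\log S}\Bigr)^{2/3}\qquad(S\ge2).
\end{equation}
\end{theorem}

Nondegeneracy cannot be dropped, because $\sum_{k=1}^{p-1}k^{-s}\equiv0\pmod p$ for $p>s+1$.
The sums of Tauraso and Sun are the cases $m=-1$, $x=\pm1$ of our first corollary.

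\begin{corollary}\label{cor:binomial}
Let $m\ne0$ be an integer, let $x\ne0$ be rational, and put
\[
\Omega_p(s)=p^{\max(0,-m)}\sum_{k=1}^{p-1}\binom{2k}{k}^{m}\frac{x^k}{k^s}.
\]
For all large $S$ the following hold, with constants depending only on $m$ and $x$.
\begin{enumerate}
\item[\textup{(i)}] The elements $(\Omega_p(s))_p$, $1\le s\le S$, span a subspace of $\cA$ of dimension $\gg(S/\log S)^{2/3}$.
\item[\textup{(ii)}] For any $\gamma_1,\dots,\gamma_S\in\Q$, the primes satisfying $\Omega_p(s)\equiv\gamma_s\pmod p$ for all
$1\le s\le S$ have upper density $\ll\log S/S$.
\end{enumerate}
\end{corollary}

Recall that $\sum_{k\ge0}a_kz^k\in\Q[[z]]$ is a $G$-function if it satisfies a linear differential equation over $\Q(z)$ and
$a_0,\dots,a_N$ have absolute values and a common denominator bounded by $\exp(O(N))$. We set $a_k=0$ for $k<0$.

\begin{corollary}\label{cor:G}
Let $\sum_ka_kz^k\in\Q[[z]]$ be a nonpolynomial $G$-function, and let $0<\alpha\le1$ be rational.
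Suppose that, for all large $p$, the numbers $a_k$ with $k<\alpha p$ are $p$-integral.
If $\alpha=1$, suppose also that $a_k$ is not eventually a rational function of $k$. Then there is an integer $r\ge1$ such that, for all large $S$, the elements
\[
\Bigl(\sum_{1\le k<\alpha p}\frac{a_{k-i}}{k^s}\Bigr)_p,\qquad 0\le i<r,\quad 1\le s\le S,
\]
span a subspace of $\cA$ of dimension $\gg(S/\log S)^{2/3}$. For the Ap\'ery numbers
$a_k=\sum_j\binom kj^2\binom{k+j}{j}^2$ and $\alpha=1$, the sums with $i=0$ suffice.
\end{corollary}

No evaluation of the sums is needed for these results. Like the theorem of Ball and Rivoal, they do not decide whether the sum
for a given exponent $s$ is irrational, and we do not expect the exponent $2/3$ to be optimal.

The sums in Theorem~\ref{thm:main} are, up to sign, the coefficients of the polynomial that interpolates $\mathbf b_p$.
We shall therefore deduce it from a statement about polynomial solutions.

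\begin{theorem}\label{thm:poly}
Let \eqref{eq:system} be a $G$-system for which all roots of $c\det A$ are negative.
For each $p\in\cP$, let $\bU_p\in\F_p[y]^r$ have degree at most $p$ and satisfy \eqref{eq:system} as a polynomial identity.
Suppose that the first coordinates, viewed as functions on $\F_p$, form a nondegenerate family.
Then \eqref{eq:main} holds for the dimension $d(S)$ of the $\Q$-subspace of $\cA_\cP$ spanned by the coefficients of
$1,y,\dots,y^S$ in the coordinates of $(\bU_p)_p$.
\end{theorem}

The idea is that a polynomial of degree about $p$ cannot have many more than $p$ freely chosen Taylor coefficients.
If $d(S)$ is small, this forces large prime powers to divide a nonzero minor of one rational matrix.
Several ingredients have precedents. Determinants were used for nonvanishing in $\cA$ in \cite{Mat,Tuma}.
Denominators whose logarithm grows like $\log S$ rather than $S$ are central to \cite{Fis}, and our use of several dilations of
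one function is in the spirit of \cite{FSZ}. Lemma~\ref{lem:stable} is a difference analogue of a lemma of Shidlovskii \cite{Shi}.
The comparison of the two ends of a class modulo $\Z$ in Lemma~\ref{lem:indep} is a standard tool for recurrences; see \cite{vH}.

Estimates for denominators and two lemmas on difference modules occupy Section~2.
We prove Theorem~\ref{thm:poly} in Section~3, and derive Theorem~\ref{thm:main} and its corollaries in Section~4.

\section{Preliminaries}

\subsection{Denominators of Taylor coefficients}

\begin{lemma}\label{lem:den}
Let $L,S\ge1$, and put $D=\prod_{s=1}^{S}\lcm(1,2,\dots,\lfloor L/s\rfloor)$, so that $\log D\ll L\log(2S)$.
Suppose that $Q\in\Q[y]$ has degree at most $L$ and that $Q(0),\dots,Q(L)$ are integers of absolute value at most $H$.
Then the coefficients of $1,y,\dots,y^S$ in $Q$ belong to $D^{-1}\Z$ and have absolute value at most $2^{L+1}H$.
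\end{lemma}

\begin{proof}
The estimate for $D$ follows from Chebyshev's bound. Newton's formula gives $Q=\sum_{i\le L}q_i\binom yi$ with $q_i\in\Z$ and $|q_i|\le2^iH$. For $i\ge1$,
\[
\binom yi=\frac yi\prod_{m=1}^{i-1}\Bigl(\frac ym-1\Bigr).
\]
The absolute values of the coefficients of this polynomial add up to $1$. Its coefficient of $y^s$ is, up to sign, a sum of terms
$1/(m_1\cdots m_s)$ with distinct $m_j\le L$. If $s\le S$, a prime power $q$ divides at most $\min(S,\lfloor L/q\rfloor)$ of the $m_j$,
and this is the number of factors of $D$ that it divides. Hence $m_1\cdots m_s\mid D$.
\end{proof}

For $L\ge1$ define
\begin{equation}\label{eq:pi}
\pi_L(y)=\frac1{(L!)^g}\prod_{m=1}^{L}c(y-m).
\end{equation}
Every root of $\pi_L$ has multiplicity at most $g$.

\begin{lemma}\label{lem:height}
Let \eqref{eq:system} be as in Theorem~\ref{thm:poly}, and let $S\ge2$. The coefficients of $1,y,\dots,y^S$ in the matrices
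\[
\pi_L(m+y)\,T_m(y),\qquad 0\le m\le L,
\]
have absolute values and a common denominator bounded by $\exp(O(L\log S))$. The implied constant depends only on the system.
\end{lemma}

\begin{proof}
Since $\pi_L(m+y)$ is divisible by $c(y)\cdots c(y+m-1)$, these matrices have polynomial entries of degree at most $gL$.
At an integer $0\le n\le gL$ their value is
\[
\pi_L(m+n)\,T_{m+n}(0)\,T_n(0)^{-1}.
\]
If $c(y)=c_0\prod_\rho(y-\rho)$, then $\pi_L(y)=c_0^L\prod_\rho\binom{y-1-\rho}{L}$. Moreover $w^{2L}\binom{\xi}{L}\in\Z$
whenever $\xi$ is a rational number with denominator $w$. Together with (G2), this shows that all the above values have absolute values and a
common denominator bounded by $\exp(O(L))$. Now apply Lemma~\ref{lem:den}.
\end{proof}

\subsection{Difference modules}

\begin{lemma}\label{lem:stable}
Let $\sigma$ be an additive bijection of $\Q(y)^R$ such that $\sigma(q\bff)=q(y+1)\sigma\bff$ for $q\in\Q(y)$.
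There is an integer $m_0$ with the following property. For every $\sigma$-stable subspace $M'$ and every prime $p$, the set
$M'\cap\Z[y]^R$ contains $\dim M'$ vectors of degree at most $m_0$ whose reductions are linearly independent over $\F_p(y)$.
\end{lemma}

\begin{proof}
A stable subspace of dimension $n\ge1$ defines a stable line in $\bigwedge^n\Q(y)^R$.
The sum of all stable lines in this exterior power has a basis $w_1,\dots,w_t$ with $\sigma w_i=\lambda_iw_i$.
After rescaling, we may assume that $\lambda_i=\lambda_j$ whenever $\lambda_i/\lambda_j$ has the form $q(y+1)/q(y)$.
Suppose that $w=\sum q_iw_i$ satisfies $\sigma w=\lambda w$. Then $q_i(y+1)\lambda_i=\lambda q_i(y)$.
Hence the $\lambda_i$ with $q_i\ne0$ coincide, and the ratios of these $q_i$ are periodic and therefore constant.
So every stable line is generated by a $\Q$-linear combination of $w_1,\dots,w_t$.

It follows that $M'$ has Pl\"ucker coordinates in $\Z[y]$ whose degrees are bounded independently of $M'$.
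Scale them so that one of them is nonzero modulo $p$. Multiply the echelon basis of $M'$ belonging to this coordinate
by the coordinate itself. The nonzero entries of the resulting vectors are Pl\"ucker coordinates up to sign,
and the vectors are independent modulo $p$.
\end{proof}

Write $\partial=d/dy$ and $\bU_p=(U_{p,1},\dots,U_{p,r})^{\mathsf T}$.

\begin{lemma}\label{lem:indep}
Assume the hypotheses of Theorem~\ref{thm:poly}, fix positive integers $B,J,m_0$, and put $R=rBJ$. Consider the $R$ polynomials
\begin{equation}\label{eq:family}
\partial^j\bigl(U_{p,\kappa}(\ell y)\bigr),\qquad 1\le\kappa\le r,\quad1\le\ell\le B,\quad0\le j<J .
\end{equation}
For all but finitely many $p\in\cP$, the linear relations among them with coefficients in $\F_p[y]$ of degree at most $m_0$
span a space of dimension at most $R-BJ$ over $\F_p(y)$.
\end{lemma}

\begin{proof}
Suppose that the assertion fails for infinitely many primes, and choose a nonprincipal ultrafilter on the set of these primes.
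Let $K$ and $\mathcal F$ be the ultraproducts of the fields $\F_p$ and $\F_p(y)$. Then $K$ has characteristic zero and $K(y)\subset\mathcal F$.
The derivation $\partial$, the shift $\sigma\colon y\mapsto y+1$, and the substitutions $y\mapsto\ell y$ act on $\mathcal F$.
The $\bU_p$ give a solution $(U_1,\dots,U_r)^{\mathsf T}\in\mathcal F^r$ of \eqref{eq:system}.
Since the relations have bounded degree,
\begin{equation}\label{eq:false}
\dim_{K(y)}\operatorname{span}\bigl\{\partial^j(U_\kappa(\ell y)):\kappa\le r,\ \ell\le B,\ j<J\bigr\}<BJ .
\end{equation}
We disprove this in three steps. By a \emph{module} we mean a finite-dimensional $K(y)$-subspace $W\subset\mathcal F$ with $\sigma W=W$.
We denote by $W^{(j)}$ the module spanned by the derivatives of order at most $j$ of its elements, and put $W^{(-1)}=0$.

\medskip
(i) \emph{Two lattices.} Let $\beta\in\Q$, and let $O_\beta\subset K(y)$ be the local ring at $\beta$.
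For any $q\in K(y)$ we have $q(y+t)\in O_\beta$ for all but finitely many $t\in\Z$.
Consequently, if $w_1,\dots,w_n$ span a module $W$, the lattice $\sum_iO_\beta\,\sigma^tw_i$ becomes constant as $t\to\pm\infty$,
and the two limits $\Lambda_\beta^\pm(W)$ do not depend on the spanning set. By choosing suitable spanning sets we obtain
\begin{equation}\label{eq:lattices}
\begin{gathered}
\Lambda_\beta^\pm(W+W')=\Lambda_\beta^\pm(W)+\Lambda_\beta^\pm(W'),\qquad
\Lambda_\beta^\pm(W')=W'\cap\Lambda_\beta^\pm(W)\quad\text{if }W'\subset W,\\
\Lambda_\beta^\pm(W^{(1)})=\Lambda_\beta^\pm(W)+O_\beta\,\partial\Lambda_\beta^\pm(W),\qquad
\sigma\Lambda_{\beta+1}^\pm(W)=\Lambda_\beta^\pm(W).
\end{gathered}
\end{equation}
Call $W$ \emph{regular} at $\beta$ if $\Lambda_\beta^+(W)=\Lambda_\beta^-(W)$. This property depends only on $\beta$ modulo $\Z$.
It is preserved under sums and under passage to $W^{(j)}$.

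For $0\ne f\in W$, let $v^\pm(f)$ be the largest $n$ such that $f\in(y-\beta)^n\Lambda_\beta^\pm(W)$.
By \eqref{eq:lattices}, it does not depend on the module containing $f$. For either sign, the identity
$\partial((y-\beta)^nh)=(y-\beta)^{n-1}(nh+(y-\beta)\partial h)$ shows that
\begin{equation}\label{eq:val}
v(f)\ge0\ \Longrightarrow\ v(\partial f)\ge0,\qquad\qquad
v(f)<0\ \Longrightarrow\ v(\partial f)=v(f)-1 .
\end{equation}

\medskip
(ii) \emph{Existence of a singular class.} From now on let $W=\sum_\kappa K(y)U_\kappa$ and $\Gamma_0=\sum_\kappa K[y]U_\kappa$.
Let $\Sigma\subset\Q/\Z$ be the set of classes at which $W$ is not regular.
If $c\det A$ has no root in $\beta+\Z_{\ge0}$, then $\Lambda_\beta^+(W)=O_\beta\Gamma_0$. If it has no root in
$\beta+\Z_{<0}$, then $\Lambda_\beta^-(W)=O_\beta\Gamma_0$. In particular, $\Sigma$ is finite.

Suppose that $\Sigma$ is empty, and write $\Lambda_\beta$ for the common lattice. Then $\Lambda_\beta=O_\beta\Gamma_0$ for all but finitely many $\beta\in\Q$.
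Let $\mathcal O\subset K(y)$ consist of the functions whose finite poles are rational, and put
\[
\Gamma=\mathcal O\Gamma_0\cap\bigcap_{\beta\in\Q}\Lambda_\beta .
\]
We have $\sigma\Gamma\subset\Gamma$. Since $\Gamma_0$ is free over $K[y]$, there is a nonzero $Q\in\Q[y]$ with
$Q\Gamma_0\subset\Gamma\subset Q^{-1}\Gamma_0$. By (G1), the lattice $\Lambda_\infty=\sum_\kappa O_\infty U_\kappa$ over the local ring at infinity
is also stable under $\sigma$. Thus $\Gamma\cap y^{\deg Q}\Lambda_\infty$ is a finite-dimensional $\sigma$-stable $K$-vector space containing $QU_1$.
Hence $\chi(\sigma)(QU_1)=0$ for some monic $\chi\in K[X]$, say of degree $m$.

For infinitely many $p$, therefore, $QU_{p,1}$ is annihilated by a monic polynomial in $\sigma$ of degree $m$ over $\F_p$.
As $\sigma$ is unipotent on $\F_p[y]$, we get $(\sigma-1)^m(QU_{p,1})=0$. By Newton's formula, $QU_{p,1}$ then agrees on $\F_p$ with a polynomial of degree less than $m$.
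This contradicts nondegeneracy. So $\Sigma\ne\emptyset$.

\medskip
(iii) \emph{Dilations.} Let $W_\ell=\sum_\kappa K(y)U_\kappa(\ell y)$. The substitution $y\mapsto\ell y$ carries $\Lambda_{\ell\beta}^\pm(W)$ onto
$\Lambda_\beta^\pm(W_\ell)$. Thus $W_\ell$ is regular at $\beta$ exactly when $\ell\beta\notin\Sigma$.
Let $w$ be the largest order of an element of $\Sigma$. Given $\ell$, choose $\beta$ of order $\ell w$ in $\Q/\Z$ with $\ell\beta\in\Sigma$.
For $1\le\ell'<\ell$, the order of $\ell'\beta$ exceeds $w$. Hence $Z=\sum_{\ell'<\ell}W_{\ell'}$ is regular at $\beta$, whereas $W_\ell$ is not.

We claim that
\begin{equation}\label{eq:growth}
W_\ell^{(j)}\not\subset W_\ell^{(j-1)}+Z^{(J-1)}\qquad(0\le j<J).
\end{equation}
Otherwise, repeated differentiation gives $W_\ell^{(i)}\subset W_\ell^{(j-1)}+Z^{(J+i)}$ for every $i$.
All the $Z^{(J+i)}$ are regular at $\beta$. By the first formula in \eqref{eq:lattices}, $|v^+-v^-|$ is then bounded on the nonzero elements of these modules, uniformly in $i$.
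But some $f\in W_\ell$ belongs to exactly one of the two lattices at $\beta$, and \eqref{eq:val} gives
$|v^+(\partial^if)-v^-(\partial^if)|>i$. This proves \eqref{eq:growth}.

By \eqref{eq:growth}, each of the $BJ$ pairs $(\ell,j)$, taken in lexicographic order, increases the span in \eqref{eq:false}. This is the required contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}

Put
\[
d=1+d(S),\qquad J=\lfloor S/5\rfloor,\qquad B=\lfloor2\sqrt d\rfloor+1,\qquad R=rBJ .
\]
In this section, implied constants depend only on the system. We may assume that $J\ge\max(g,2)$, and it suffices to prove
\begin{equation}\label{eq:goal}
\delta(\cP)\,J\ll dB\log J .
\end{equation}
We may also assume that $(g+2)B\le J/4$, since otherwise \eqref{eq:goal} is immediate.

By the definition of $d$, there are $\mathbf v_1,\dots,\mathbf v_d\in\Z[y]^r$ such that, for all large $p\in\cP$,
\begin{equation}\label{eq:data}
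\bU_p\equiv\sum_{\nu=1}^d\lambda_{p,\nu}\mathbf v_\nu\pmod{y^{5J}}\qquad\text{with }\lambda_{p,\nu}\in\F_p .
\end{equation}
We extend $\mathbf v_\nu$ to a formal solution $\mathbf u_\nu$ of \eqref{eq:system} near all nonnegative integers by setting
\[
\mathbf u_\nu(m+\varepsilon)=T_m(\varepsilon)\,\mathbf v_\nu(\varepsilon)\in\Q[[\varepsilon]]^r\qquad(m\ge0).
\]

Let $M$ be the $\Q(y)$-space of tuples $\bff=(\cD_1,\dots,\cD_B)$, where each $\cD_\ell$ is a row of $r$ differential operators in
$\Q(y)[\partial]$ of order less than $J$. Coefficients are written to the left of the powers of $\partial$; they identify $M$ with $\Q(y)^R$. Define
\[
\bff(\mathbf u)=\sum_{\ell=1}^B\cD_\ell\bigl(\mathbf u(\ell y)\bigr),\qquad
\sigma\bff=\bigl(\cD_\ell^{+}\circ T_\ell(\ell y)\bigr)_{\ell\le B},
\]
where the superscript $+$ means that $y$ is replaced by $y+1$ in the coefficients. For a solution $\mathbf u$ of \eqref{eq:system} we have
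\begin{equation}\label{eq:shift}
(\sigma\bff)(\mathbf u)(y)=\bff(\mathbf u)(y+1).
\end{equation}
Let $m_0\ge1$ be the integer that Lemma~\ref{lem:stable} attaches to $\sigma$.

All these objects are now fixed. Let $N$ be a sufficiently large integer, and put
\[
L=BN,\qquad \pi=\pi_L,\qquad \omega(y)=\prod_{n=0}^{N-1}(y-n)^{4J}.
\]
Every $\bff\in M$ can be written uniquely as $\bff=(\cE_\ell\circ\pi(\ell y))_{\ell\le B}$.
Let $\|\bff\|$ be the largest degree of a coefficient of the $\cE_\ell$, the degree of a rational function being that of its numerator minus that of its denominator.
Let $\cL\cong\Q[y]^R$ consist of those $\bff$ for which these coefficients are polynomials.
Taking Taylor expansions at $0,\dots,N-1$ gives a $\Q[y]$-linear map
\[
\ev\colon\cL\longrightarrow\bigl(\Q[y]/(\omega)\bigr)^d,\qquad
\bff\longmapsto\bigl(\bff(\mathbf u_1),\dots,\bff(\mathbf u_d)\bigr).
\]
We use the Taylor coefficients as coordinates, so that the target is $\Q^{4dJN}$. Finally, put
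\[
\cK=\ker(\ev),\qquad E=\{\ev(\bff):\bff\in\cL,\ \|\bff\|\le2L\}.
\]

\subsection{A shift-invariant subspace}

\begin{lemma}\label{lem:subspace}
There is a $\sigma$-stable subspace $M'\subset M$ such that $\dim M'>R-BJ$ and $\ev(M'\cap\cL)\subset E$.
\end{lemma}

\begin{proof}
Choose a $\Q[y]$-basis $\mathbf k_1,\dots,\mathbf k_R$ of $\cK$ for which $\sum_i\|\mathbf k_i\|$ is minimal.
The vectors of leading coefficients are linearly independent, since a dependence would allow us to lower one of the degrees. Consequently,
\begin{equation}\label{eq:reduced}
\Bigl\|\sum_iq_i\mathbf k_i\Bigr\|=\max_i\bigl(\deg q_i+\|\mathbf k_i\|\bigr)\quad(q_i\in\Q(y)),
\qquad
\sum_i\|\mathbf k_i\|=\dim_\Q\cL/\cK\le4dJN .
\end{equation}
The number of $i$ with $\|\mathbf k_i\|>L$ is thus at most $4dJ/B<BJ$.

We next show that $\sigma$ nearly preserves $\cK$. Since $\pi(y+1)/\pi(y)=c(y)/c(y-L)$,
\[
\pi(\ell y+\ell)\,T_\ell(\ell y)=Z_\ell(y)\,\pi(\ell y),
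\]
where
\[
Z_\ell(y)=\frac{A(\ell y+\ell-1)\cdots A(\ell y)}{z_\ell(y)},\qquad z_\ell(y)=\prod_{i=0}^{\ell-1}c(\ell y+i-L).
\]
Thus $\sigma$ replaces $\cE_\ell$ by $\cE_\ell^+\circ Z_\ell$, and the entries of $Z_\ell$ have degree at most $0$. Set
\[
h(y)=(y-N+1)^{4J}\prod_{\ell=1}^Bz_\ell(y)^J .
\]
Its degree $h_0$ does not depend on $N$. For $\bff\in\cL$, the Leibniz rule gives $h\,\sigma\bff\in\cL$ and
$\|h\,\sigma\bff\|\le\|\bff\|+h_0$. If $\bff\in\cK$, then $(\sigma\bff)(\mathbf u_\nu)$ vanishes to order at least $4J$ at $0,\dots,N-2$
and has no pole at $N-1$, by \eqref{eq:shift}. Hence $h\,\sigma\bff\in\cK$.

By the pigeonhole principle, there is $\Delta\in[L,L+Rh_0]$ such that no $\|\mathbf k_i\|$ lies in $(\Delta,\Delta+h_0]$.
As $N$ is large, $\Delta\le2L$. Let $M'$ be the $\Q(y)$-span of the $\mathbf k_i$ with $\|\mathbf k_i\|\le\Delta$.
Then $\dim M'>R-BJ$. For each of these generators, $h\,\sigma\mathbf k_i$ is an element of $\cK$ of degree at most $\Delta+h_0$, so it lies in $M'$ by \eqref{eq:reduced}.
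Therefore $M'$ is $\sigma$-stable.

Finally, let $\bff=\sum q_i\mathbf k_i\in M'\cap\cL$. Removing the polynomial parts of the $q_i$ changes $\bff$ by an element of $\cK$
and leaves an element of $\cL$ of degree less than $\Delta$. Hence $\ev(\bff)\in E$.
\end{proof}

\subsection{Divisibility of minors}

Let $\mathcal M$ be the matrix whose rows are the images under $\ev$ of the operators
\begin{equation}\label{eq:rows}
\mathbf u\longmapsto\binom yi\,\partial^j\bigl(\pi(\ell y)\,u_\kappa(\ell y)\bigr),
\qquad 0\le i\le2L,\quad 0\le j<J,\quad 1\le\ell\le B,\quad 1\le\kappa\le r,
\end{equation}
where $u_\kappa$ is the $\kappa$th coordinate of $\mathbf u$. Its row space is $E$. Put $t=\dim E\le4dJN$.

Because the roots of $c$ are rational, we can fix $C_1\ge2$, depending only on the system, such that the following hold for every prime $p>C_1L$:
\begin{itemize}
\item the integers $c(0),\dots,c(L)$ are prime to $p$;
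\item if $\xi$ is a root of some $\pi(\ell y)$ with $\ell\le B$, and $0\le n<N$, then $n-\xi$ is zero or a $p$-adic unit.
\end{itemize}
For the second assertion, note that $n-\xi=(\ell n-m-\rho)/\ell$, where $1\le m\le L$ and $c(\rho)=0$.

\begin{lemma}\label{lem:divisible}
Let $p\in\cP$ satisfy $C_1L<p\le JN/4$. Then every $t\times t$ minor of $\mathcal M$ belongs to $p^{JN}\Z_{(p)}$.
\end{lemma}

\begin{proof}
As $N$ is large, $p$ is large enough for \eqref{eq:data} and Lemma~\ref{lem:indep} to apply.
The series $\mathbf u_\nu(m+\varepsilon)$ with $m\le L$ have $p$-integral coefficients. Define
\[
\varphi\colon\Z_{(p)}^{4dJN}\longrightarrow\F_p[y]/(\omega),\qquad
(F_1,\dots,F_d)\longmapsto\sum_\nu\lambda_{p,\nu}F_\nu .
\]
Suppose that $\bff=(\cD_\ell)\in\cL$ and that the $\cD_\ell$ have coefficients in $\Z_{(p)}[y]$. Then $\ev(\bff)$ is $p$-integral.
By \eqref{eq:data} and the identity $\bU_p(m+\varepsilon)=T_m(\varepsilon)\bU_p(\varepsilon)$,
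\begin{equation}\label{eq:phi}
\varphi(\ev(\bff))=\bff(\bU_p)\bmod\omega .
\end{equation}
Let $E_0$ be the $\Z_{(p)}$-span of the rows of $\mathcal M$, and let $E_1=E\cap\Z_{(p)}^{4dJN}$.
These are lattices of rank $t$ with $E_0\subset E_1$. We compare their images under $\varphi$.

\medskip
(i) The operators \eqref{eq:rows} send $\bU_p$ to polynomials of degree at most $p+(g+2)L$. Hence
\begin{equation}\label{eq:small}
\dim\varphi(E_0)\le p+(g+2)L+1\le\tfrac12JN+1 .
\end{equation}

(ii) Apply Lemma~\ref{lem:stable} to the subspace $M'$ of Lemma~\ref{lem:subspace}. We obtain more than $R-BJ$ vectors that are independent modulo $p$.
By Lemma~\ref{lem:indep}, they cannot all annihilate $\bU_p$. So there is $\bff_0=(\cD_\ell)\in M'$, with coefficients in $\Z[y]$ of degree at most $m_0$, such that
\[
\bff_0(\bU_p)\ne0,\qquad\deg\bff_0(\bU_p)\le p+m_0 .
\]
Let $\Pi(y)=\prod_\xi(y-\xi)^{2J}$, where $\xi$ runs over the distinct roots of $\prod_{\ell\le B}\pi(\ell y)$.
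The coefficients of $\cD_\ell\circ\pi(\ell y)^{-1}$ have poles only at these points, and of order at most $g+J-1\le2J$.
Thus $\Pi\bff_0\in M'\cap\cL$. Moreover, by the choice of $C_1$, the polynomial $\Pi$ is $p$-integral, and its reduction
vanishes to order at most $2J$ at each of $0,\dots,N-1$.

Lemma~\ref{lem:subspace} now gives $\ev(y^i\Pi\bff_0)\in E_1$ for every $i\ge0$. By \eqref{eq:phi}, $\varphi(E_1)$ contains the ideal of
$\F_p[y]/(\omega)$ generated by $\Pi\cdot\bff_0(\bU_p)$. Therefore
\begin{equation}\label{eq:large}
\dim\varphi(E_1)\ge4JN-2JN-(p+m_0)\ge\tfrac74JN-m_0 .
\end{equation}

\medskip
By \eqref{eq:small} and \eqref{eq:large}, the group $E_1/E_0$ has a quotient of order at least $p^{JN}$.
Express any $t$ rows of $\mathcal M$ in a basis of $E_1$. The determinant of their coordinates is then divisible by $p^{JN}$.
Every $t\times t$ minor of these rows is a $p$-integral multiple of that determinant, which proves the lemma.
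\end{proof}

\subsection{Completion of the proof}

At $y=n+\varepsilon$ we have
\[
\pi(\ell y)\,\mathbf u_\nu(\ell y)=\pi(\ell n+\ell\varepsilon)\,T_{\ell n}(\ell\varepsilon)\,\mathbf v_\nu(\ell\varepsilon),
\qquad\ell n\le L .
\]
The entries of $\mathcal M$ involve only the first $5J$ Taylor coefficients of this expression and of $\binom{n+\varepsilon}{i}$.
Apply Lemma~\ref{lem:height} to the former and Lemma~\ref{lem:den} to the latter.
The remaining factors are integers bounded independently of $N$. So, for large $N$, the entries of $\mathcal M$ have absolute values and a common denominator $D$
bounded by $\exp(O(L\log J))$.

Choose a nonzero $t\times t$ minor $\mu$ of $\mathcal M$, with $\mu=1$ if $t=0$. Then $D^t\mu$ is a nonzero integer, and
\[
\log|D^t\mu|\le\log t!+O(tL\log J)\ll dJN\cdot BN\log J .
\]
Lemma~\ref{lem:divisible} yields
\[
\sum_{\substack{p\in\cP\\ C_1L<p\le JN/4}}\log p\ll dBN\log J .
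\]
The primes $p\le C_1L$ contribute only $O(BN)$ to the sum of $\log p$. Dividing by $N$ and taking the upper limit as $N\to\infty$, we obtain \eqref{eq:goal}.
Since $B\le3\sqrt d$, this gives $\delta(\cP)S\ll d^{3/2}\log S$, and Theorem~\ref{thm:poly} follows. \qed

\section{Proof of Theorem~\ref{thm:main} and its corollaries}

\subsection{Interpolation}

Let $\mathbf b_p$ be as in Theorem~\ref{thm:main}, and put
\[
\mathbf G_p(y)=\sum_{k\in\F_p}\mathbf b_p(k)\bigl(1-(y-k)^{p-1}\bigr).
\]
Then $\deg\mathbf G_p<p$ and $\mathbf G_p(k)=\mathbf b_p(k)$ for $k\in\F_p$. Since $(y-k)^{p-1}=\sum_{s=0}^{p-1}y^sk^{p-1-s}$ in $\F_p[y]$,
\begin{equation}\label{eq:coeff}
[y^s]\,\mathbf G_p=-\sum_{k=1}^{p-1}\frac{\mathbf b_p(k)}{k^s}\qquad(1\le s\le p-2).
\end{equation}
The vector $c(y)\mathbf G_p(y+1)-A(y)\mathbf G_p(y)$ vanishes on $\F_p$ and has degree less than $p+g$. Hence
\[
c(y)\,\mathbf G_p(y+1)=A(y)\,\mathbf G_p(y)+\sum_{i=0}^{g-1}y^i\,\mathbf w_{p,i}(y),\qquad
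\mathbf w_{p,i}(y)=(y^p-y)\,\mathbf q_{p,i},
\]
with constant vectors $\mathbf q_{p,i}\in\F_p^r$. Each $\mathbf w_{p,i}$ is invariant under $y\mapsto y+1$.
The column $\mathbf V_p$ formed from $\mathbf G_p,\mathbf w_{p,0},\dots,\mathbf w_{p,g-1}$ therefore has degree at most $p$ and satisfies
\begin{equation}\label{eq:extended}
c(y)\,\mathbf V_p(y+1)=\widehat A(y)\,\mathbf V_p(y),\qquad
\widehat A=\begin{pmatrix}A&P\\0&cI\end{pmatrix},\qquad P=(I,\ yI,\ \dots,\ y^{g-1}I).
\end{equation}

This is again a $G$-system. Condition (G1) is clear. Its transition matrices at $n_0$, and their inverses, are
\[
\begin{pmatrix}T_m(n_0)&T_m(n_0)X_m\\0&I\end{pmatrix},\qquad
\begin{pmatrix}T_m(n_0)^{-1}&-X_m\\0&I\end{pmatrix},\qquad
X_m=\sum_{j=0}^{m-1}T_{j+1}(n_0)^{-1}\frac{P(n_0+j)}{c(n_0+j)} .
\]
Since $c$ splits into linear factors over $\Q$, the least common multiple of $c(n_0),\dots,c(n_0+N)$ is $\exp(O(N))$. This gives (G2).

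Now put $\bU_p(y)=\mathbf V_p(y+n_0)$. These vectors, with the translated system, satisfy all the hypotheses of Theorem~\ref{thm:poly}. By \eqref{eq:extended},
\[
c(y)\cdots c(y+n_0-1)\,\bU_p(y)=\widehat A(y+n_0-1)\cdots\widehat A(y)\,\mathbf V_p(y).
\]
The scalar factor on the left vanishes at $y=0$ to order at most $g$. So the coefficients of $\bU_p$ of order at most $S-g$
are fixed rational linear combinations of the coefficients of $\mathbf V_p$ of order at most $S$, for all large $p$.
By \eqref{eq:coeff}, the latter are spanned by the coordinates of the sums in Theorem~\ref{thm:main}, of $\mathbf b_p(0)$, and of the $\mathbf q_{p,i}$.
Their span in $\cA_\cP$ thus has dimension at most $d(S)+r+rg$.

For $S\ge2g+2$, Theorem~\ref{thm:poly} with $S-g$ in place of $S$ now gives \eqref{eq:main}.
Smaller values of $S$ are covered by decreasing $C$. This proves Theorem~\ref{thm:main}. \qed

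\subsection{Central binomial sums}

We prove Corollary~\ref{cor:binomial}. For large $p$ and $0\le k<p$, let
\[
b_p(k)=p^{\max(0,-m)}\binom{2k}{k}^mx^k\bmod p .
\]
This is well defined, because $p$ divides $\binom{2k}{k}$ exactly once when $p/2<k<p$ and does not divide it when $k<p/2$. We have
\[
\begin{aligned}
(k+1)^m\,b_p(k+1)&=x(4k+2)^m\,b_p(k)&&\text{if }m>0,\\
(4k+2)^{-m}\,b_p(k+1)&=x(k+1)^{-m}\,b_p(k)&&\text{if }m<0 .
\end{aligned}
\]
These relations hold on all of $\F_p$, since both sides vanish at $k=p-1$. After clearing the denominator of $x$, they are $G$-systems with $r=1$.
Indeed, $T_n(0)=\binom{2n}{n}^mx^n$, and $\binom{2n}{n}$ divides $\lcm(1,\dots,2n)$.

The function $b_p$ vanishes on one of the ranges $k<p/2$ and $k>p/2$, and has no zero on the other.
In a relation $Qb_p=P$ of bounded degree, with $p$ large, the first fact forces $P=0$, and the second then forces $Q=0$. So the family is nondegenerate.

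Part (i) is Theorem~\ref{thm:main} for the set of all large primes. For (ii), let $\cP$ be the set of large primes satisfying the $S$ congruences.
If $\cP$ is infinite, then $d(S)\le1$, and \eqref{eq:main} gives $\delta(\cP)\ll\log S/S$. \qed

\subsection{Coefficients of \texorpdfstring{$G$}{G}-functions}

For Corollary~\ref{cor:G} we use the following results of Andr\'e, Chudnovsky and Katz; see \cite[Section~3]{Andre} and \cite[Section~4]{FR}.
The minimal differential operator of a $G$-function is a $G$-operator. A $G$-operator is Fuchsian with rational exponents,
and its solutions in $\Q[[z]]$ are $G$-functions. A product of $G$-operators is a $G$-operator.

Write the minimal operator of $\sum a_kz^k$ as $\cD=\sum_{i=0}^rz^iQ_i(z\,d/dz)$, where $Q_i\in\Z[y]$ and $Q_0Q_r\ne0$.
We have $r\ge1$, since the function is not a polynomial. Then
\[
\sum_{i=0}^rQ_i(k-i)\,a_{k-i}=0 ,
\]
so $\mathbf a_k=(a_k,\dots,a_{k-r+1})^{\mathsf T}$ satisfies a companion system \eqref{eq:system} with
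\[
c(y)=Q_0(y+1),\qquad\det A(y)=\pm c(y)^{r-1}Q_r(y+1-r).
\]
The polynomials $Q_0$ and $Q_r$ give the indicial equations at $0$ and $\infty$. Hence they have rational roots and degree equal to the order of $\cD$. This proves (G1).

Consider any rational solution of the recurrence for large $k$. The operator $\cD$ sends its generating series to a polynomial.
The series is therefore annihilated by a $G$-operator $(d/dz)^j\cD$, so it is a $G$-function. This gives the bounds in (G2) for $T_m(n_0)$.
Furthermore, $1/\det T_m(n_0)$ is a geometric sequence times a quotient of equally many Pochhammer symbols with rational parameters.
It satisfies the same bounds by Siegel's classical estimate for hypergeometric $G$-functions. Cramer's rule now gives (G2) for $T_m(n_0)^{-1}$.

Let $\mathbf b_p(k)=\mathbf a_k\bmod p$ for $1\le k<\alpha p$, and let $\mathbf b_p$ vanish on the remaining residues.
The system can fail only at $k=0$ and $k=\lceil\alpha p\rceil-1$. If $w$ is the denominator of $\alpha$, both are roots modulo $p$ of
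$y\prod_{j=1}^w(wy+j)$. Multiplying $c$ and $A$ by this polynomial gives a $G$-system that $\mathbf b_p$ satisfies everywhere on $\F_p$.

Suppose that nondegeneracy fails for some degree $m$. Then, for every $n$, the equations $Q(k)a_k=P(k)$, $1\le k\le n$, have a nonzero
solution $(P,Q)$ of degree at most $m$ modulo infinitely many primes. They therefore have one over $\Q$.
The solution spaces decrease with $n$, so a single nonzero pair works for all $k\ge1$. Thus $a_k$ is eventually a rational function of $k$, which is excluded when $\alpha=1$.
When $\alpha<1$, the vanishing of $\mathbf b_p$ on $\alpha p\le k<p$ forces $P=0$ modulo each of these large primes.
The same argument, with $P=0$, shows that $a_k$ is eventually zero, which is also excluded. Theorem~\ref{thm:main} now gives the first assertion of Corollary~\ref{cor:G}.

For the Ap\'ery numbers we may use the recurrence
\[
(k+1)^3a_{k+1}=(34k^3+51k^2+27k+5)a_k-k^3a_{k-1}.
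\]
It defines a $G$-system with $r=2$: its two standard solutions grow exponentially, have denominators dividing $2\lcm(1,\dots,k)^3$,
and have Casoratian $\pm6/k^3$ \cite{vdP}. For $j<p$, the polynomial $\binom yj\binom{y+j}{j}$ is $p$-integral and invariant under $y\mapsto-1-y$.
Hence $a_{k-1}\equiv a_{p-k}\pmod p$ for $1\le k\le p-1$, and
\[
\sum_{k=1}^{p-1}\frac{a_{k-1}}{k^s}\equiv(-1)^s\sum_{k=1}^{p-1}\frac{a_k}{k^s}\pmod p .
\]
The sums with $i=1$ are therefore redundant, and Corollary~\ref{cor:G} is proved. \qed

\end{document}
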